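\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{setup}[prop]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Divided powers and linear multiplicity estimates]{Divided powers and linear multiplicity estimates for sums of exponentials of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J81, 12H25; Secondary 41A21}
\keywords{Multiplicity estimates, exponential sums, sparse polynomials, divided powers}

\begin{abstract}
We show that a nonzero linear combination of $n$ exponentials of polynomials vanishes to order $O(n)$ at the origin, when the exponents have bounded degree and are defined over a fixed finitely generated field. The Wronskian method gives $O(n^2)$. Our proof is $p$-adic, and its constant does not depend on the heights of the exponents.

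As a consequence, we obtain the optimal leading constant in Nesterenko's multiplicity estimate at every point of every Zariski dense curve $t\mapsto(t,e^{Q_1(t)},\dots,e^{Q_r(t)})$, where the $Q_a$ are complex polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Exponential sums and the Wronskian bound}
A \emph{multiplicity estimate} bounds the order of vanishing of a function in terms of the size of an expression defining it. We consider the functions
\begin{equation}\label{eq:f}
f(t)=\sum_{i=1}^n P_i(t)\,e^{q_i(t)},\qquad N:=\sum_{i=1}^n(\deg P_i+1),
\end{equation}
where the $P_i\in\mathbb C[t]$ are nonzero, and the $q_i\in t\,\mathbb C[t]$ are pairwise distinct and of degree at most $d$. Once the exponents are given, there are $N$ free coefficients, so the expected maximal order of vanishing is $N-1$.

For $d=1$ this is the true value, because $f$ solves a linear differential equation of order $N$ with constant coefficients. This fact goes back to Hermite (see \cite{Mah68}). For $d\geq2$, the classical estimate is
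\begin{equation}\label{eq:wronskian}
\ord_0 f\leq N-1+(d-1)\binom n2 .
\end{equation}
Indeed, the Wronskian of the $n$ terms of $f$ is the product of $e^{q_1+\dots+q_n}$ with a nonzero polynomial of degree at most $N-n+(d-1)\binom n2$, and it vanishes at $0$ to order at least $\ord_0f-(n-1)$. The zeros of the functions \eqref{eq:f} were studied by Voorhoeve, van der Poorten and Tijdeman \cite{VPT75,VP75}. Estimates for general linear differential systems are due to Bertrand and Beukers \cite{BB85}. For recent uses of the Wronskian method, see \cite{GJ23,BKLNZ26}.

The function $(e^{t^d}-1)^{n-1}$ has $N=n$ and vanishes to order $d(n-1)$. Some excess over $N-1$ is thus unavoidable, but here it is only linear in $n$.

\begin{problem}
Can the quadratic term in \eqref{eq:wronskian} be replaced by one which is essentially linear in $n$?
\end{problem}

The same quadratic term occurs in the bound of Brownawell and Masser for vanishing sums of units \cite{BM86}, in that of Kayal and Saha for sums of square roots \cite{KS12}, and in that of Koiran and Skomra for sparse plane curves \cite{KS20}. A linear bound is known for combinations of \emph{real} Gaussians, by a heat flow argument \cite{KMV10}. That argument does not cover complex exponents, nor exponents of higher degree.

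\subsection*{Multiplicities along a fixed curve}
Let $Q_1,\dots,Q_r\in\mathbb C[t]$ be linearly independent over $\mathbb Q$ modulo the constants, and let
\begin{equation}\label{eq:curve}
\gamma(t)=\big(t,e^{Q_1(t)},\dots,e^{Q_r(t)}\big).
\end{equation}
Fix $t_0\in\mathbb C$. Denote by $M(D)$ the largest order of vanishing at $t_0$ of $P\circ\gamma$, where $P$ is a nonzero polynomial of total degree at most $D$ in $r+1$ variables. Linear algebra gives $M(D)\geq\binom{D+r+1}{r+1}-1$. Nesterenko's estimate for trajectories of vector fields gives $M(D)=O(D^{r+1})$ (see \cite{Nes88}, and \cite{Gab99,Bin14} for better constants). These general results give the correct exponent, but not the leading constant. Neither does \eqref{eq:wronskian} when $d\geq2$, since its last term is then of order $D^{2r}$.

\section*{Main results}

Our first result answers the problem over every finitely generated field.

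\begin{introthm}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $K\subset\mathbb C$ be a finitely generated field, and let $d\geq1$. There is a constant $C=C(K,d)$ such that every function \eqref{eq:f} with $q_1,\dots,q_n\in K[t]$ satisfies
\[
\ord_0f\leq N+C\,n\log(2N/n).
\]
If $K$ is a number field of degree $\delta$, we have more precisely
\[
\ord_0f\leq N+16\,\delta\,d^3\,n\,\big(15+\log_2(N/n)\big).
\]
\end{introthm}

The $P_i$ are arbitrary complex polynomials in this statement. When they are constant, the bound is linear in $n$, which is the optimal order. Any given curve \eqref{eq:curve} involves only finitely many complex numbers, so the next statement needs no arithmetic hypothesis.

\begin{introthm}\label{thm:B}
Let $\gamma$ be as in \eqref{eq:curve}, and let $t_0\in\mathbb C$. There is a constant $C=C(\gamma,t_0)$ such that the following hold.
\begin{enumerate}
\item[(i)] \emph{(Sparse estimate)} If $P\in\mathbb C[y_1^{\pm1},\dots,y_r^{\pm1}]$ has $n\geq1$ monomials, of any degrees, then $\ord_{t_0}P(e^{Q_1},\dots,e^{Q_r})\leq Cn$.
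\item[(ii)] \emph{(Sharp Nesterenko estimate)} For all $D\geq2$,
\[
\binom{D+r+1}{r+1}-1\;\leq\;M(D)\;\leq\;\binom{D+r+1}{r+1}+C\,D^r\log D .
\]
In particular, $M(D)\sim D^{r+1}/(r+1)!$.
\end{enumerate}
\end{introthm}

We do not solve the problem in its fully uniform form: we do not know whether the constant of Theorem~\ref{thm:A} can be chosen independently of $K$ (see Remark~\ref{rem:ties}). We also prove nothing about the algebraic analogues in \cite{BM86,KS12,KS20}.

\subsection*{From Wronskians to divided powers}
We endow $K$ with a $p$-adic valuation, and we count the zeros of $f$ in a $p$-adic disc. For linear exponents, such counts are due to van der Poorten \cite{vdP76} and Robba \cite{Rob77}. The use of one place of bounded ramification to get bounds free of heights is an idea found in Lenstra's work on lacunary polynomials \cite{Len99}.

The radii of convergence of the series $e^{q_i-q_j}$ arrange the exponents in a tree. If $p$ is large compared with $d$ and with the ramification index, each of these radii is determined by monomials of a single degree $k$. At a node of the tree, we therefore have to estimate a sum
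\[
\sum_j g_j(t)\,e^{\alpha_j\beta t^k},
\]
in which the $g_j$ converge on a strictly larger disc than $e^{\beta t^k}$. We expand this sum in the divided powers of $\beta t^k$, that is, as a Hurwitz series (see e.g.\ \cite{Kei97}), and we reduce to characteristic $p$. The coefficients become those of a rational function, whose order of vanishing is at most its degree. This bound is \emph{additive} in $j$.

Returning from divided powers to ordinary ones costs an error governed by carries in base $p$. It may be logarithmic at a single node. A suitable subadditive function shows that its average over the tree is $O(\log(2N/n))$.

\subsection*{Organization of the text}
\textbf{Section~\ref{sec:levels}} introduces indices and levels, and proves that the levels are uniformly separated. \textbf{Section~\ref{sec:node}} contains the estimate at one node. \textbf{Section~\ref{sec:end}} carries out the induction and proves the two theorems. \textbf{Annex~\ref{annex}} contains two elementary lemmas, on digits and on valuations.

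\section*{Notation and terminology}

\begin{itemize}
\item $\mathbb N$ is the set of nonnegative integers, and $x_+=\max(x,0)$.
\item For a prime $p$, we put $\omega=1/(p-1)$. For $m\in\mathbb N$, we let $\ell(m)$ be $\omega$ times the sum of the digits of $m$ in base $p$. Legendre's formula reads
\begin{equation}\label{eq:legendre}
v_p(m!)=\omega m-\ell(m).
\end{equation}
\item Power series are formal. Valued fields need not be complete.
\end{itemize}

\section{Indices and levels}\label{sec:levels}

\emph{The following data are fixed up to and including Theorem~\ref{thm:main}.}

\begin{setup}\label{setup}
Let $d,e\geq1$ be integers, and let $p>ed$ be a prime. Let $K\subset\mathbb C$ be a field with a valuation $v:K^*\to\frac1e\mathbb Z$ such that $v(p)=1$. We denote by $\mathcal O$ its valuation ring, and by $a\mapsto\bar a$ the reduction to the residue field $\kappa$. We put
\[
T=2(p-1)d^2,\qquad \eta=1/T .
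\]
Note that $d\leq T\leq p^4$.
\end{setup}

\subsection{The index of a series}

\begin{defi}
For $\sigma\in\mathbb R$, let $\mathcal A_\sigma$ be the ring of the series $g=\sum_ia_it^i\in K[[t]]$ such that $v(a_i)+\sigma i\to+\infty$. If $g\in\mathcal A_\sigma$ is nonzero, its \emph{index} $z_\sigma(g)$ is the smallest $i$ at which $v(a_i)+\sigma i$ is minimal.
\end{defi}

The index counts the zeros of $g$ of valuation greater than $\sigma$. We will only need the following standard properties.

\begin{lem}\label{lem:index}
Let $g,h\in\mathcal A_\sigma$ be nonzero.
\begin{enumerate}
\item[(a)] We have $\ord_0g\leq z_\sigma(g)$. If $g$ is a polynomial, then $z_\sigma(g)\leq\deg g$.
\item[(b)] If $\tau\geq\sigma$, then $g\in\mathcal A_\tau$ and $z_\tau(g)\leq z_\sigma(g)$.
\item[(c)] We have $z_\sigma(gh)=z_\sigma(g)+z_\sigma(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=\sum a_it^i$, $h=\sum b_it^i$, $m=z_\sigma(g)$ and $m'=z_\sigma(h)$. Item (a) holds because $a_m\neq0$. For (b), note that $v(a_i)+\tau i\geq v(a_m)+\tau m$ for all $i>m$. For (c), we have
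\[
v(a_ib_j)+\sigma(i+j)\geq v(a_mb_{m'})+\sigma(m+m')
\]
for all $i,j$, with strict inequality when $i<m$ or $j<m'$. This covers every pair with $i+j\leq m+m'$, except $(m,m')$.
\end{proof}

\subsection{The level of an exponent}

\begin{defi}
For $\beta\in K^*$ and $1\leq k\leq d$, the \emph{level} of the monomial $\beta t^k$ is $(\omega-v(\beta))/k$. If $q\in tK[t]$ has degree at most $d$, we let $\rho(q)$ be the largest level of its monomials, with $\rho(0)=-\infty$.
\end{defi}

We have $\rho(q\pm q')\leq\max(\rho(q),\rho(q'))$.

\begin{lem}\label{lem:exp}
If $\sigma>\rho(q)$, then $e^q\in\mathcal A_\sigma$ and $z_\sigma(e^q)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:index}(c), we may assume that $q=\beta t^k$. Then \eqref{eq:legendre} gives
\[
v(\beta^m/m!)+\sigma km=km\,(\sigma-\rho(q))+\ell(m).
\]
This is zero for $m=0$, positive for $m>0$, and tends to infinity.
\end{proof}

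The next lemma is the reason for the hypothesis $p>ed$.

\begin{lem}[Separation of levels]\label{lem:separation}
Let $\beta t^k$ and $\beta't^{k'}$ be monomials as above, with $(k,v(\beta))\neq(k',v(\beta'))$. Then their levels differ by at least $2\eta$.
\end{lem}

\begin{proof}
The difference of the levels is $\big((k'-k)\omega-a\big)/(kk')$, where $a=k'v(\beta)-kv(\beta')\in\frac1e\mathbb Z$. If $a=0$, then $k\neq k'$, and the numerator has absolute value at least $\omega$. If $a\neq0$, then $|a|\geq1/e\geq d\omega$, while $|k'-k|\,\omega\leq(d-1)\omega$, and the same conclusion holds. Finally, $\omega/(kk')\geq\omega/d^2=2\eta$.
\end{proof}

\begin{rem}\label{rem:ties}
The lemma fails without a bound on the ramification. If $K$ contains an element $\pi$ with $\pi^{p-1}=-p$, all the monomials $\pi t^k$ have level $0$. This is why our constants depend on the field.
\end{rem}

\section{Divided powers and the estimate at one node}\label{sec:node}

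In this section, we bound the index of a sum of terms which separate at a single level. The error is described by the following notion.

\begin{defi}\label{def:reach}
Let $m,z\in\mathbb N$. We say that $z$ is \emph{within reach} of $m$ if either $z\leq m$, or there are an integer $J\geq1$ and a multiple $y$ of $p^J$ such that
\[
m<y\leq z\leq m+TJ .
\]
\end{defi}

\begin{prop}\label{prop:node}
Let $\beta t^k$ be a monomial of level $\rho$, with $1\leq k\leq d$. Let $\alpha_1,\dots,\alpha_l\in\mathcal O$ have pairwise distinct residues. Let $g_1,\dots,g_l\in\mathcal A_{\rho-\eta}$ be nonzero, and put $z_j=z_{\rho-\eta}(g_j)$. Then
\[
F=\sum_{j=1}^l g_j(t)\,e^{\alpha_j\beta t^k}
\]
is a nonzero element of $\mathcal A_{\rho+\eta}$, and $z_{\rho+\eta}(F)$ is within reach of some $m\in\mathbb N$ such that
\[
m\leq\sum_{j=1}^l(z_j+9T).
\]
\end{prop}

\begin{proof}
We have $F\in\mathcal A_{\rho+\eta}$ by Lemmas~\ref{lem:index}(b) and~\ref{lem:exp}.

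\medskip\noindent
\emph{Step 0. Coefficients in divided powers.}
Let $g=\sum_ia_it^i\in K[[t]]$. For $i=k\mu+\nu$ with $0\leq\nu<k$, we put
\[
g[\mu,\nu]=a_i\,\mu!\,\beta^{-\mu},\qquad w_i(g)=v\big(g[\mu,\nu]\big)+\rho\nu .
\]
Since $v(\beta)=\omega-k\rho$, formula \eqref{eq:legendre} gives
\begin{equation}\label{eq:weight}
w_i(g)=v(a_i)+\rho i-\ell(\lfloor i/k\rfloor).
\end{equation}
Expanding the products which define $F$, we find
\begin{equation}\label{eq:leibniz}
F[\mu,\nu]=\sum_{j=1}^l\sum_{h=0}^{\mu}\binom\mu h\,\alpha_j^{\mu-h}\,g_j[h,\nu].
\end{equation}
The function $\ell$ grows at most logarithmically, and $g_j\in\mathcal A_{\rho-\eta}$. Hence $w_i(g_j)\to+\infty$ as $i\to\infty$, and the minimum $w=\min_{i,j}w_i(g_j)$ is finite and attained. By \eqref{eq:leibniz},
\begin{equation}\label{eq:lower}
w_i(F)\geq w\qquad\text{for all }i .
\end{equation}

\medskip\noindent
\emph{Step 1. We show that $w_i(g_j)=w$ implies $i\leq z_j+8T$.}
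Write $g_j=\sum a_it^i$, and assume that $x=i-z_j$ is positive. The definition of $z_j$ gives
\[
\big(v(a_i)+\rho i\big)-\big(v(a_{z_j})+\rho z_j\big)\geq\eta x .
\]
On the other hand, $w_i(g_j)\leq w_{z_j}(g_j)$. Since $0\leq\lfloor i/k\rfloor-\lfloor z_j/k\rfloor\leq x$, equation \eqref{eq:weight} and Lemma~\ref{lem:digits}(a) yield
\[
\eta x\leq\ell(\lfloor i/k\rfloor)-\ell(\lfloor z_j/k\rfloor)\leq1+\log_px .
\]
Put $u=x/T$. As $T\leq p^4$, we get $u\leq5+\log_pu$. This forces $u\leq8$, because $u>5+\log_2u\geq5+\log_pu$ when $u>8$.

\medskip\noindent
\emph{Step 2. We find a small $m$ with $w_m(F)=w$.}
Choose $j_0$ and $i_0=k\mu_0+\nu$, with $0\leq\nu<k$, such that $w_{i_0}(g_{j_0})=w$. Keeping this $\nu$ fixed, we put
\[
c=g_{j_0}[\mu_0,\nu],\qquad b_{j,h}=g_j[h,\nu]/c,\qquad u_\mu=F[\mu,\nu]/c .
\]
We have $v(b_{j,h})=w_{kh+\nu}(g_j)-w$ and $v(u_\mu)=w_{k\mu+\nu}(F)-w$. Thus the $b_{j,h}$ and the $u_\mu$ lie in $\mathcal O$, and $b_{j_0,\mu_0}=1$. By Step~1, $\bar b_{j,h}=0$ for $h>h_j:=\lfloor(z_j+8T)/k\rfloor$.

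The expansion $(X-\alpha)^{-h-1}=\sum_{\mu\geq h}\binom\mu h\alpha^{\mu-h}X^{-\mu-1}$ is valid in every characteristic. So the reduction of \eqref{eq:leibniz} is the following identity in $\kappa[[1/X]]$:
\[
\sum_{\mu\geq0}\bar u_\mu X^{-\mu-1}=\sum_{j=1}^l\sum_{h=0}^{h_j}\frac{\bar b_{j,h}}{(X-\bar\alpha_j)^{h+1}} .
\]
The $\bar\alpha_j$ are distinct and the $\bar b_{j,h}$ are not all zero. By uniqueness of partial fractions, the right hand side is a nonzero rational function. Its denominator has degree at most $\sum_j(h_j+1)$, and this bounds its order of vanishing at infinity. Hence there is an integer $\mu$ with $\bar u_\mu\neq0$ and $\mu+1\leq\sum_j(h_j+1)$.

Let $m=k\mu+\nu$. Then $w_m(F)=w$, and in particular $F\neq0$. Moreover,
\[
m<k(\mu+1)\leq\sum_j(z_j+8T+k)\leq\sum_j(z_j+9T).
\]

\medskip\noindent
\emph{Step 3. We return to the index.}
Write $F=\sum c_it^i$, and put $z=z_{\rho+\eta}(F)$ and $\mu'=\lfloor z/k\rfloor$. We have $v(c_z)+(\rho+\eta)z\leq v(c_m)+(\rho+\eta)m$. By \eqref{eq:weight}, this reads
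\[
w_z(F)+\ell(\mu')+\eta z\leq w+\ell(\mu)+\eta m .
\]
With \eqref{eq:lower}, we obtain $\eta(z-m)\leq\ell(\mu)-\ell(\mu')$.

Suppose that $z>m$. Then $\mu'\geq\mu$ and $\ell(\mu')<\ell(\mu)$, so $\mu'>\mu$. Lemma~\ref{lem:digits}(b) provides an integer $J>\ell(\mu)-\ell(\mu')$ and a multiple $y_0$ of $p^J$ such that $\mu<y_0\leq\mu'$. Then $J\geq1$, and $y=ky_0$ satisfies
\[
m<k(\mu+1)\leq y\leq k\mu'\leq z\leq m+TJ .
\]
Thus $z$ is within reach of $m$.
\end{proof}

\section{Proof of the multiplicity estimates}\label{sec:end}

\subsection{A subadditive function}
In Definition~\ref{def:reach}, the difference $z-m$ can be large only near a multiple of a high power of $p$. Such multiples are rare. The next lemma gives a way of measuring indices which discounts their neighborhoods.

\begin{lem}\label{lem:potential}
Let $s\geq1$ be an integer such that $\epsilon:=4d^2p^{-s}<1$. There is a nondecreasing function $\Psi:\mathbb N\to\mathbb N$ such that:
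\begin{enumerate}
\item[(a)] $(1-\epsilon)m\leq\Psi(m)\leq m$;
\item[(b)] $\Psi(m+m')\leq\Psi(m)+\Psi(m')$;
\item[(c)] if $z$ is within reach of $m$, then $\Psi(z)\leq\Psi(m)+2Ts$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,m\in\mathbb N$, we put
\[
\varphi_j(x)=\left\lfloor\frac{(x-Tj)_+}{p^j}\right\rfloor,\qquad
\Phi(x)=x-2T\sum_{j>s}\varphi_j(x),\qquad
\Psi(m)=\min_{x\geq m}\Phi(x).
\]
Since $2T\sum_{j>s}p^{-j}=\epsilon$, we have $(1-\epsilon)x\leq\Phi(x)\leq x$. So $\Psi$ is well defined and nondecreasing, and (a) holds.

Each $\varphi_j$ is nondecreasing and superadditive, so $\Phi$ is subadditive. If $x\geq m$ and $x'\geq m'$ realize $\Psi(m)$ and $\Psi(m')$, then $\Psi(m+m')\leq\Phi(x+x')\leq\Phi(x)+\Phi(x')$. This proves (b).

For (c), choose $x\geq m$ with $\Phi(x)=\Psi(m)$. If $x\geq z$, then $\Psi(z)\leq\Psi(m)$. Otherwise $z>m$, and we take $J$ and $y$ as in Definition~\ref{def:reach}. Put $x'=y+TJ$. Then $x<z\leq x'$ and $x'-x\leq2TJ$. It suffices to prove that $\Phi(x')\leq\Phi(x)+2Ts$.

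Call an integer $j$ \emph{active} if $s<j\leq J$ and $x<y+Tj$. For such a $j$, the integer $y$ is a positive multiple of $p^j$, hence $\varphi_j(x)<y/p^j\leq\varphi_j(x')$. If $A$ is the number of active integers, it follows that
\[
\Phi(x')-\Phi(x)\leq(x'-x)-2TA .
\]
If every $j$ with $s<j\leq J$ is active, the right hand side is at most $2TJ-2T(J-s)_+\leq2Ts$. If not, let $j_1$ be the largest inactive integer in this range. Then $A=J-j_1$ and $x'-x\leq T(J-j_1)$, so the right hand side is at most $0$.
\end{proof}

\subsection{The induction}
We fix $s$, $\epsilon$ and $\Psi$ as in Lemma~\ref{lem:potential}.

\begin{prop}\label{prop:induction}
Let $I$ be a finite nonempty set. For $i\in I$, let $P_i\in K[t]$ be nonzero, and let $q_i\in tK[t]$ be pairwise distinct polynomials of degree at most $d$. Put
\[
f_I=\sum_{i\in I}P_ie^{q_i},\qquad\rho(I)=\max_{i,i'\in I}\rho(q_i-q_{i'}).
\]
Let $i_0\in I$, and let $\sigma\geq\rho(I)+\eta$ be a real number. Then $F=e^{-q_{i_0}}f_I$ is a nonzero element of $\mathcal A_\sigma$, and
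\[
\Psi\big(z_\sigma(F)\big)\leq\sum_{i\in I}\deg P_i+2T(s+9)\,(|I|-1).
\]
\end{prop}

\begin{proof}
We argue by induction on $|I|$. If $|I|=1$, then $F=P_{i_0}$, and we apply Lemmas~\ref{lem:index}(a) and~\ref{lem:potential}(a).

Let $|I|\geq2$, and put $\rho=\rho(I)$. By Lemma~\ref{lem:index}(b), we may take $\sigma=\rho+\eta$. Subtracting $q_{i_0}$ from every exponent, we may also assume that $q_{i_0}=0$. Then $\rho(q_i)\leq\rho$ for all $i$.

\medskip\noindent
\emph{Step 1. We split the sum at the level $\rho$.}
Some difference $q_i-q_{i'}$ contains a monomial $\beta t^k$ of level $\rho$. For each $i\in I$, write the coefficient of $t^k$ in $q_i$ as $\theta_i\beta$. All the $\theta_i$ lie in $\mathcal O$, and two of them differ by $1$. Sorting the indices according to the residue $\bar\theta_i$, we get a partition $I=I_1\sqcup\dots\sqcup I_l$ with $l\geq2$. Choose $i_j\in I_j$, and put $\alpha_j=\theta_{i_j}$.

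Let $i\in I_j$. Every monomial of $q_i-\alpha_j\beta t^k$ has level at most $\rho$. Moreover, either its degree differs from $k$, or its coefficient has valuation greater than $v(\beta)$. Lemma~\ref{lem:separation} therefore gives
\begin{equation}\label{eq:gap}
\rho(q_i-\alpha_j\beta t^k)\leq\rho-2\eta\qquad(i\in I_j).
\end{equation}
In particular, $\rho(I_j)\leq\rho-2\eta$. We now write
\[
F=\sum_{j=1}^lg_j\,e^{\alpha_j\beta t^k},\qquad
g_j=e^{q_{i_j}-\alpha_j\beta t^k}\cdot\big(e^{-q_{i_j}}f_{I_j}\big).
\]

\medskip\noindent
\emph{Step 2. We bound the indices of the $g_j$.}
By \eqref{eq:gap} and Lemma~\ref{lem:exp}, the first factor of $g_j$ lies in $\mathcal A_{\rho-\eta}$ and has index $0$. The induction hypothesis applies to the second factor at the value $\rho-\eta\geq\rho(I_j)+\eta$. Thus $g_j$ is a nonzero element of $\mathcal A_{\rho-\eta}$. By Lemma~\ref{lem:index}(c), its index $z_j$ satisfies
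\[
\Psi(z_j)\leq\sum_{i\in I_j}\deg P_i+2T(s+9)\,(|I_j|-1).
\]

\medskip\noindent
\emph{Step 3. We add the terms.}
By Proposition~\ref{prop:node}, $F$ is a nonzero element of $\mathcal A_{\rho+\eta}$, whose index is within reach of some $m\leq\sum_j(z_j+9T)$. Lemma~\ref{lem:potential} gives
\begin{align*}
\Psi\big(z_{\rho+\eta}(F)\big)
&\leq\sum_{j=1}^l\Psi(z_j)+9Tl+2Ts\\
&\leq\sum_{i\in I}\deg P_i+2T(s+9)(|I|-l)+9Tl+2Ts .
\end{align*}
Since $l\geq2$, we have $9Tl+2Ts\leq2T(s+9)(l-1)$, and the induction is complete.
\end{proof}

\begin{thm}\label{thm:main}
Under Setup~\ref{setup}, let $f$ be as in \eqref{eq:f}, with $q_i\in K[t]$ and $P_i\in\mathbb C[t]$. Then $f\neq0$, and
\[
\ord_0f\leq N+8(p-1)\,d^2\,(n-1)\,\big(15+\log_p(N/n)\big).
\]
\end{thm}

\begin{proof}
Take $s=5+\lceil\log_p(N/n)\rceil$. Since $p^5\geq8d^2$, we have $\epsilon\leq n/(2N)\leq1/2$. Put $E=2T(s+9)(n-1)$.

Let $M\leq\ord_0f$ be a nonnegative integer. The conditions
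\[
\deg\widetilde P_i\leq\deg P_i,\qquad\ord_0\sum_i\widetilde P_ie^{q_i}\geq M
\]
form a homogeneous linear system over $K$ in the coefficients of the $\widetilde P_i$. It has a nonzero solution over $\mathbb C$, hence also over $K$. We apply Proposition~\ref{prop:induction} to the nonzero terms of such a solution. With Lemmas~\ref{lem:index}(a) and~\ref{lem:potential}(a), this gives
\[
(1-\epsilon)M\leq N-n+E .
\]
Now $(1-\epsilon)^{-1}\leq1+2\epsilon\leq1+n/N\leq2$, so that $M\leq N+2E$. In particular $\ord_0f$ is finite. The stated bound follows from $s+9\leq15+\log_p(N/n)$ and the value of $T$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:valuation}, the field $K$ satisfies Setup~\ref{setup} with $e=1$, for some prime $p>d$ depending only on $K$ and $d$. The first bound follows from Theorem~\ref{thm:main}.

If $K$ is a number field of degree $\delta$, Bertrand's postulate gives a prime $p$ with $\delta d<p\leq2\delta d$. Any place of $K$ above $p$ has ramification index $e\leq\delta$, so $p>ed$. Theorem~\ref{thm:main} now gives the second bound.
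\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\widetilde Q_a(t)=Q_a(t_0+t)-Q_a(t_0)$. Let $K$ be the field generated by the coefficients of these polynomials, and let $d$ be their largest degree. The polynomials $q_\lambda=\sum_a\lambda_a\widetilde Q_a$, for $\lambda\in\mathbb Z^r$, lie in $tK[t]$ and are pairwise distinct. If $P=\sum_\lambda P_\lambda(t)\,y^\lambda$ is nonzero, then
\[
P\big(\gamma(t_0+t)\big)=\sum_\lambda e^{\sum_a\lambda_aQ_a(t_0)}\,P_\lambda(t_0+t)\,e^{q_\lambda(t)}
\]
is a function to which Theorem~\ref{thm:A} applies.

In case (i), we have $N=n$, which gives the result. In case (ii), we have
\[
n\leq\binom{D+r}{r},\qquad N\leq\binom{D+r+1}{r+1},\qquad N/n\leq D+1,
\]
and the upper bound follows. The lower bound holds because vanishing to order $\binom{D+r+1}{r+1}-1$ imposes fewer linear conditions than $P$ has coefficients.
\end{proof}

\appendix
\renewcommand{\appendixname}{Annex}

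\section{Digits and valuations}\label{annex}

\begin{lem}\label{lem:digits}
Let $0\leq\mu<\mu'$ be integers.
\begin{enumerate}
\item[(a)] We have $\ell(\mu')-\ell(\mu)\leq\ell(\mu'-\mu)\leq1+\log_p(\mu'-\mu)$.
\item[(b)] There are $J\in\mathbb N$ and a multiple $y_0$ of $p^J$ such that $\mu<y_0\leq\mu'$ and $\ell(\mu)-\ell(\mu')<J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:legendre}, the first inequality says that $v_p\binom{\mu'}{\mu}\geq0$. For the second, each digit contributes at most $1$ to $\ell$.

(b) Let $J$ be the largest integer such that the digits of $p^J$ in $\mu$ and $\mu'$ differ. The digit of $\mu'$ is the larger one, so $y_0=p^J\lfloor\mu'/p^J\rfloor$ satisfies $\mu<y_0\leq\mu'$. This digit contributes at most $-\omega$ to $\ell(\mu)-\ell(\mu')$, and each of the $J$ lower digits contributes at most $1$.
\end{proof}

\begin{lem}\label{lem:valuation}
Let $K$ be a finitely generated extension of $\mathbb Q$. For all but finitely many primes $p$, there is a valuation $v:K^*\to\mathbb Z$ with $v(p)=1$.
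\end{lem}

\begin{proof}
Write $K=\mathbb Q(x)(\theta)$, where $x=(x_1,\dots,x_m)$ is a transcendence basis. After scaling $\theta$, its minimal polynomial over $\mathbb Q(x)$ is monic with coefficients in $\mathbb Z[x]$. Let $\Delta\in\mathbb Z[x]$ be its discriminant, which is nonzero, and let $p$ be a prime not dividing $\Delta$. The ring $A=\mathbb Z[x]_{(p)}$ is a discrete valuation ring with uniformizer $p$, and $A[\theta]$ is finite \'etale over $A$. Its localization at a maximal ideal is therefore a discrete valuation ring with uniformizer $p$ and fraction field $K$.
\end{proof}

\end{document}
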